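\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\Rf}{\Pi^1_3\text{-}\mathsf{Ref}}
\newcommand{\Det}{\text{-}\mathsf{Det}}
\newcommand{\Dets}{\text{-}\mathsf{Det}^{\mathrm{seq}}}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\I}{\mathsf{I}}
\newcommand{\II}{\mathsf{II}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Determinacy of Wadge products and reflection principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
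Pacheco and Yokoyama characterized $\Pi^1_3$-reflection for $\CA1$, $\CA2$ and $\mathsf Z_2$ by the determinacy of finite differences of $\Sigma^0_1$, $\Sigma^0_2$ and $\Sigma^0_3$ sets. Aguilera and Kouptchinsky did the same for higher-order arithmetic. We show that these theorems are the first instances of a general one, in which a step of reflection multiplies a Wadge class by a fixed factor. Let $\Gamma$ be a countable union of non-self-dual Borel Wadge classes which contains the open sets and is closed under Boolean operations. Then $\Rf(\mathsf Z_2+\Gamma\Det)$ is equivalent to $\forall n.(\Gamma\cdot(\Sigma^0_3)_n)\Det$, and likewise for each of the other theories. The theorem can be iterated. Its closure hypothesis cannot be omitted, and we determine what remains true without it.
\end{abstract}

The known equivalences between determinacy and $\Pi^1_3$-reflection concern theories of comprehension. Here we treat theories which contain a determinacy axiom $\Gamma\Det$ as well, where $\Gamma$ may lie arbitrarily high in the Borel hierarchy. The matching games are \emph{games with restarts}. Certain positions are designated as restarts, and each of them carries a payoff set from $\Gamma$. A play with a last restart is judged by the set attached to that restart. A play with infinitely many restarts is judged by a default set from a class $\Lambda$. The resulting payoff sets form the product $\Gamma\cdot\Lambda$. We write $\Gamma\cdot n$ when no play has more than $n$ restarts. The axiom $\Gamma\Dets$ asks for a sequence of winning strategies for every sequence of $\Gamma$ games. Our main result is:

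\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable union of non-self-dual Borel Wadge classes which contains the open sets and is closed under Boolean operations. Let $\gamma$ be a recursive ordinal. Over $\ATR$:
\begin{enumerate}
\item $\Rf(\CA1+\Gamma\Dets)$ is equivalent to $\forall n.(\Gamma\cdot n)\Det$;
\item $\Rf(\CA2+\Gamma\Det)$ is equivalent to $\forall n.(\Gamma\cdot(\Sigma^0_2)_n)\Det$;
\item $\Rf(\mathsf Z_2+\Gamma\Det)$ is equivalent to $\forall n.(\Gamma\cdot(\Sigma^0_3)_n)\Det$; and
\item $\Rf(\ZFCm+\text{``$V_{\omega+\gamma}$ exists''}+\Gamma\Det)$ is equivalent to\\ $\forall n.(\Gamma\cdot(\Sigma^0_{1+\gamma+2})_n)\Det$.
\end{enumerate}
The same holds for $\Gamma=\Sigma^0_1\cup\Pi^0_1$. It also holds for every class obtained from one of these by finitely many applications of the operations $\Gamma\mapsto\bigcup_n\Gamma\cdot(\Sigma^0_\xi)_n$ occurring in (2)--(4).
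\end{theorem}

For $\Gamma=\Sigma^0_1\cup\Pi^0_1$, the added axiom is redundant and the products are interleaved with the finite levels of the difference hierarchy. In this case (1)--(3) are the three $\Pi^1_3$ equivalences of Pacheco and Yokoyama \cite{PY}, and (4) is their extension to higher-order arithmetic by Aguilera and Kouptchinsky \cite{AK}. (The remaining equivalence of \cite{PY}, on $\Pi^1_2$-reflection for $\ACA$, lies below our base theory.) As a new instance, let $\Gamma$ be the class of Boolean combinations of $\Sigma^0_3$ sets. Then (3) characterizes $\Rf(\mathsf Z_2+\Rf(\mathsf Z_2))$. Corollary~\ref{cor:iterate} covers all finite iterates of reflection.

One would like Theorem~\ref{thm:main} to hold with no closure hypothesis. We show that it does not: (2) and (3) fail for $\Sigma^0_4\cup\Pi^0_4$. For arbitrary $\Gamma$, we show that the determinacy axioms in (3) and (4) are instead equivalent to the existence of models which know the winners of their $\Gamma$ games, but which need not contain the strategies.

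The reverse mathematics of determinacy goes back to Friedman \cite{HF}, Steel \cite{Steel} and Tanaka \cite{Tanaka}. Ko{\l}odziejczyk and Michalewski \cite{KM} found the first equivalence with $\Pi^1_3$-reflection, building on Heinatsch and M\"ollerfeld \cite{HM}. Montalb\'an and Shore \cite{MS1,MS2} located the limit of determinacy in $\mathsf Z_2$. Our product is a form of Steel's multiplication of Wadge degrees \cite{Steel}, and a case of the separated unions of Wadge and Louveau \cite{Wadge,Louveau}. Aguilera \cite{Ag} proved general transfer theorems for separated unions, among them a generalization of Borel determinacy, and analyzed the Wadge classes in an initial part of $\Delta^0_4$. See also Aguilera and Welch \cite{AW}. Our Propositions~\ref{prop:upper2} and~\ref{prop:upper3} are transfer theorems of this kind, and we claim no priority for their statements. We prove them because we need them uniformly in $n$. For reflection principles in second-order arithmetic more generally, see \cite{Frittaion,PW,Suzuki}.

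Section~\ref{sec:prelim} fixes the formalization and shows that, for Boolean classes, the winners of games compute winning strategies. In Section~\ref{sec:levels} we prove item (1), and reduce the implications from determinacy to reflection in (2)--(4) to a lemma on detecting ill-founded models. Section~\ref{sec:two} completes item (2), and Section~\ref{sec:three} completes items (3) and (4). Section~\ref{sec:closure} treats iteration and the role of the closure hypothesis.

\section{Preliminaries}\label{sec:prelim}
\subsection{Reverse Mathematics}
We follow \cite{Simpson} for subsystems of second-order arithmetic, Borel codes, and codes for countable ordinals and transitive sets. We use the following facts from its Chapter VII. $\CA1$ proves that every set belongs to a coded $\beta$-model, and such models satisfy $\ATR$. It also proves Shoenfield's theorem: a true $\Sigma^1_2$ statement about $X$ has a witness in $L_\alpha[X]$ for some countable $\alpha$. $\CA2$ proves $\Sigma^1_2$-choice and the existence of coded $\beta_2$-models.

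$\ZFCm$ is set theory without power set, formulated with collection and the well-ordering principle. Throughout, $\xi$ is either $2$ or $1+\gamma+2$ for a fixed recursive well-ordering $\gamma\geq0$. The sentence ``$\gamma$ is well-ordered'' is tacitly added to all theories, including the base theory. Put
\[
T_2=\CA2,\qquad T_{1+\gamma+2}=\ZFCm+\text{``$V_{\omega+\gamma}$ exists''}.
\]

\subsection{Reflection Principles}
Our pointclass $\Gamma$ will be described by a set $D$. The language has a constant for $D$, and all theories tacitly include the $\Pi^1_1$ axiom that $D$ is a description. All computations are relative to $D$. The principle $\Rf(T)$ says that every $\Pi^1_3$-sentence of this language which is provable in $T$ is true. Adding a true $\Pi^1_1$ axiom $h$ to $T$ does not change $\Rf(T)$, because $h\to\varphi$ is $\Pi^1_3$ whenever $\varphi$ is. So for recursive $D$ this is the usual reflection principle.

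$\ZFCm$ is $\Pi^1_4$-conservative over $\mathsf Z_2$ (see \cite{MS1}), and $\Gamma\Det$ is $\Pi^1_3$. Hence $T_3+\Gamma\Det$ and $\mathsf Z_2+\Gamma\Det$ have the same $\Pi^1_3$-consequences. Item (3) of Theorem~\ref{thm:main} is therefore the case $\gamma=0$ of item (4).

We say that $T$ proves $\varphi_n$ \emph{uniformly} if the base theory proves $\forall n.\mathrm{Pr}_T(\ulcorner\varphi_n\urcorner)$. If the $\varphi_n$ are $\Pi^1_3$, then $\Rf(T)$ implies that they are all true.

\subsection{Determinacy Axioms}
Games are played on $\N$, and all pointclasses are boldface. $(\Sigma^0_\xi)_n$ is the $n$th level of the difference hierarchy over $\Sigma^0_\xi$.

Every $c\subseteq\N$ codes a sequence of open sets $O^c_k\subseteq\N^\N$ by listing basic neighborhoods. A \emph{description} $D$ contains a sequence of Borel codes for sets $D_i\subseteq\mathcal P(\N)$, which we call \emph{tables}. It describes the class $\Gamma$ of all sets
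\[
D_i[c]=\{x\mid\{k\mid x\in O_k^c\}\in D_i\}.
\]
This class is effectively closed under continuous preimages. By Wadge \cite{Wadge}, every non-self-dual Borel Wadge class is given by a single table. We always assume that $D_0=\{a\mid0\in a\}$, with its obvious code, and that $D_{2i+1}$ is the complement of $D_{2i}$. So $\Gamma$ contains the open sets and is closed under complements. From now on $\Gamma$ is any class described in this way.

We call $\Gamma$ \emph{Boolean} if it is closed under binary intersections and, for some $\eta\geq2$,
\[
\textstyle\bigcup_{\zeta<\eta}\Sigma^0_\zeta\subseteq\Gamma\subseteq\Pi^0_\eta,
\]
where $D$ computes the corresponding translations of codes. In $\mathsf{ZFC}$, closure under intersections is the only real condition. Indeed, the least $\eta$ with $\Gamma\subseteq\Pi^0_\eta$ works by Wadge's lemma. Since each table and each $\Sigma^0_\zeta$ has a universal set, the translations are given by countably many continuous maps, which can be included in $D$. Formally, the first part of Theorem~\ref{thm:main} is a theorem of $\ATR$ about all Boolean descriptions.

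\begin{definition}
A \emph{game with restarts} is given by a set $R\subseteq\N^{<\N}$ containing the empty position, a sequence of sets $A_p\in\Gamma$ for $p\in R$, and a set $B$. The \emph{restarts} of a play $x$ are its initial segments in $R$. If $x$ has a last restart $p$, then $\I$ wins iff $x\in A_p$. Otherwise $\I$ wins iff $x\in B$. The class $\Gamma\cdot\Lambda$ consists of the payoff sets of these games with $B\in\Lambda$. The class $\Gamma\cdot n$ consists of those for which no play has more than $n$ restarts.
\end{definition}

There is a second description of $\Gamma\cdot\Lambda$. Take closed sets $C_j$ and sets $A_j\in\Gamma$. Judge $x$ by $A_j$ for the least $j$ with $x\in C_j$, and by $B$ if there is no such $j$. A game with restarts has this form, because the plays with last restart $p$ form a closed set. Conversely, restart whenever the least $j$ which has not yet been refuted changes. By padding with empty closed sets, we can fix the table of $A_j$ in advance. So $\Gamma\cdot(\Sigma^0_\xi)_n$ is itself given by a table.

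For $p\in R$, let $E_p$ be the set of minimal elements of $R$ properly extending $p$. For $Y\subseteq E_p$, the \emph{phase game} $G(p,Y)$ starts at $p$. If the play reaches some $q\in E_p$, then $\I$ wins iff $q\in Y$. If it does not, it is judged by $A_p$.

Let $W$ be the class of pairs $(i,c)$ such that $\I$ has a winning strategy for $D_i[c]$. Let $c^X_e$ be the $e$th set recursively enumerable in $X$, and put
\[
J(X)=\{(i,e)\mid(i,c^X_e)\in W\}.
\]
$\Gamma\Dets$ says that for each $X$ there is a sequence of winning strategies for the games $D_i[c_e^X]$. It is $\Pi^1_3$, and it implies that $J(X)$ exists. Over $\CA2$ it is equivalent to $\Gamma\Det$. Through the open games, $J(X)$ computes the hyperjump of $X$. So $\Gamma\Dets$ implies $\CA1$ over $\ACA$.

\begin{lemma}\label{lem:phase}
Over $\ACA$, $\Gamma\Dets$ implies that every sequence of phase games has a sequence of winning strategies. If $X$ codes the game with restarts, the winner of $G(p,Y)$ is uniformly computable from $J(J(X\oplus Y))$.
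\end{lemma}
\begin{proof}
Call a position \emph{decided} if from it $\I$ can force the play to pass through $Y$, or $\II$ can force it to pass through $E_p\setminus Y$. The hyperjump computes the decided positions and such strategies. Suppose $p$ is undecided. Let $S$ be the tree of positions reached from $p$ through undecided positions only. It has no terminal nodes and avoids $E_p$. A player who moves out of $S$ reaches a position decided in favor of the opponent. So it suffices to solve $A_p$ on $S$. This amounts to solving the preimage of $A_p$ under a move-by-move retraction onto $S$, and that preimage is in $\Gamma$. All of this is uniform.
\end{proof}

\begin{definition}
$\Gamma$ \emph{has canonical strategies} if $\Gamma\Dets$ implies that every game $D_i[c]$ has a winning strategy recursive in $J(c)$.
\end{definition}

We will prove (1)--(4) of Theorem~\ref{thm:main} for every $\Gamma$ with canonical strategies. The class $\Sigma^0_1\cup\Pi^0_1$ has them, since open games have winning strategies recursive in the hyperjump. For Boolean classes we use Moschovakis' third periodicity argument \cite[6E]{Mos}. We give it in full to show that it needs nothing beyond $\Gamma\Dets$.

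\begin{proposition}\label{prop:canonical}
Over $\ATR$, every Boolean class has canonical strategies.
\end{proposition}
\begin{proof}
Assume $\Gamma\Dets$. Let $G=D_i[c]$ be won by $\I$; the other case is symmetric. Write $G$ as an intersection of sets in $\bigcup_{\zeta<\eta}\Sigma^0_\zeta$. Let $O_0,O_1,\dots$ list these sets and all the unions occurring in their codes. So $O_n=\bigcup_jC_{n,j}$, where $C_{n,j}$ is clopen or is the complement of some $O_l$ of lower rank. Let $\varphi_n(x)$ be the least $j$ with $x\in C_{n,j}$, or $\omega$ if there is none. Order the tuples $\psi_n(x)=(\varphi_0(x),\dots,\varphi_n(x))$ lexicographically. The relation $\varphi_n(x)<\varphi_n(y)$ lies in the same class $\Sigma^0_\zeta$ as $O_n$. Hence $\psi_n(x)\leq\psi_n(y)$ is in $\Gamma$.

Suppose $x_k\to x$, all $x_k$ are in $G$, and each sequence $(\varphi_n(x_k))_k$ is eventually constant. By induction on the rank of $O_n$, the eventual value is $\varphi_n(x)$. Hence $x\in G$.

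For $p$ of length $2n$ and $a\in\N$, define a game $H(p,a)$ between $\mathsf F$ and $\mathsf S$. First $\mathsf F$ chooses $b$. Then they build plays $x\supseteq p^\frown a$ and $y\supseteq p^\frown b$. In each round, $\mathsf F$ makes $\II$'s move on $x$, $\mathsf S$ makes $\II$'s move on $y$, $\mathsf F$ makes $\I$'s move on $y$, and $\mathsf S$ makes $\I$'s move on $x$. Player $\mathsf S$ wins iff $y\notin G$, or $x\in G$ and $\psi_n(x)\leq\psi_n(y)$. These games are in $\Gamma$, uniformly in $c$.

For each $p$, player $\mathsf S$ wins some $H(p,a)$. Otherwise let $a_0=0$, and let $a_{k+1}$ be the first move of $\mathsf F$'s winning strategy in $H(p,a_k)$. Build plays $x_k\supseteq p^\frown a_k$ simultaneously. In each round the $k$th strategy supplies $\II$'s move on $x_k$, and afterwards $\I$'s move on $x_{k+1}$. On $x_0$, let $\I$ play $0$. Each pair $(x_k,x_{k+1})$ is won by $\mathsf F$. So $\psi_n(x_1)>\psi_n(x_2)>\cdots$, which is impossible.

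Let $\sigma(p)$ be the least $a$ such that $\mathsf S$ wins $H(p,a)$. Then $\sigma$ is recursive in $J(c)$. Let $x$ follow $\sigma$. Let $\tau$ be winning for $\I$ in $G$, and let $s_n$ be winning for $\mathsf S$ in $H(x{\restriction}2n,x(2n))$. We build plays $x_n\supseteq x{\restriction}2n$ such that $x_0$ follows $\tau$ and $(x_{n+1},x_n)$ follows $s_n$. In round $r$, the plays $x_n$ with $n>r$ copy $x$. The moves $x_0(2r),\dots,x_r(2r)$ are supplied, in this order, by $\tau,s_0,\dots,s_{r-1}$, and $x_r(2r)$ is $\mathsf F$'s first move against $s_r$. Then $x_r(2r+1),\dots,x_0(2r+1)$ are supplied by $s_r,\dots,s_0$. By induction, $x_n\in G$ and $\psi_n(x_{n+1})\leq\psi_n(x_n)$. So each sequence $(\psi_l(x_n))_n$ is eventually constant. Since $x_n\to x$, we get $x\in G$.
\end{proof}

\section{Levels of $L[X,W]$ and reflection}\label{sec:levels}
\subsection{Iterating the game quantifier}
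We first use games with challenges, as in \cite{Tanaka,PY}, to iterate $J$.

\begin{lemma}\label{lem:TR}
Work in $\ATR$. Let $K$ be a well-ordering. Assume $(\Gamma\cdot\{\emptyset\})\Det$, or only $(\Gamma\cdot(n+1))\Det$ if $K$ has $n\geq1$ elements. Then $\Gamma\Dets$ holds, and for every $X$ there is a sequence $(H_a)_{a\in K}$ with $H_a=J(X\oplus H_{<a})$.
\end{lemma}
\begin{proof}
The \emph{dispute} about $(a,i,e)$ is played by a claimant and an opponent. They produce a play $y$, the claimant moving first. At the same time the claimant plays, bit by bit, a set $Y$ of triples $(a',i',e')$ with $a'<_Ka$. At any time the opponent may challenge a bit which has been played. This starts the dispute about the corresponding triple, with the same roles if the bit was $1$ and with the roles exchanged if it was $0$. If no challenge is made, the claimant wins iff $y\in D_i[c_e^{X\oplus Y}]$. This condition on $(Y,y)$ is in $\Gamma$.

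In the full game, $\I$ names a triple, $\II$ chooses the roles, and the dispute is played. The beginning of each dispute is a restart, so the game is determined by hypothesis. A winning strategy for $\I$ would win one dispute in both roles, which is impossible. So $\II$ has a winning strategy. Let $H_a$ be the set of $(i,e)$ for which this strategy makes $\II$ the claimant of $(a,i,e)$. We obtain a sequence of winning strategies for all disputes, which are for the claimant if $(i,e)\in H_a$ and for the opponent otherwise.

Before any challenge, a winning claimant never plays a bit which disagrees with $H_{<a}$, because the opponent would challenge it and win. Likewise, a winning opponent never challenges a bit which agrees with $H_{<a}$. Taking $Y=H_{<a}$, we obtain a winning strategy in $D_i[c_e^{X\oplus H_{<a}}]$. It is for $\I$ if $(i,e)\in H_a$, and for $\II$ otherwise. This proves the equation for $H_a$, and the case of a one-element ordering gives $\Gamma\Dets$.
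\end{proof}

In particular, each determinacy axiom in Theorem~\ref{thm:main} implies $\CA1$. So does each reflection principle, since $\CA1$ is axiomatized by a $\Pi^1_3$-sentence. We therefore work in $\CA1$ from now on. The compactness arguments in this section are adapted from \cite{PY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Consider a $\Gamma\cdot n$ game. Lemma~\ref{lem:phase} solves simultaneously all phase games starting at an $n$th restart. Using the winners as targets, it then solves those starting at an $(n-1)$st restart, and so on. Concatenating the strategies solves the game. So $\CA1+\Gamma\Dets$ proves $(\Gamma\cdot n)\Det$ uniformly, and reflection implies determinacy.

Conversely, assume $\forall n.(\Gamma\cdot n)\Det$. The theory in question is $\ACA+\Gamma\Dets$. Write $\Gamma\Dets$ as $\forall U\exists Y\forall Z\,\theta_0$, where $Y$ is the sequence of strategies. Suppose the theory proves $\forall X\exists Y\forall Z\,\theta$, with $\theta$ arithmetical, and that $X$ is a counterexample. Consider the following axioms about a model $B^*$ of $\ACA$ with subclasses $B_0\subseteq B_1\subseteq\cdots$:
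\begin{itemize}
\item $X,D\in B_0$, each $B_j$ is a Turing ideal, and the jumps of its members lie in $B_{j+1}$;
\item $\forall U\in B_j\,\exists Y\in B_{j+1}\,\forall Z\in B^*\,\theta_0(U,Y,Z)$;
\item $\forall Y\in B_j\,\exists Z\in B_{j+1}\,\neg\theta(X,Y,Z)$.
\end{itemize}
Any finitely many of them have an $\omega$-model, in which $B_j$ consists of the sets recursive in $J^{2j}(X)$. These iterates exist by Lemma~\ref{lem:TR}. The second axiom holds because the canonical strategies are recursive in $J(U)$, and one more hyperjump finds their indices. The third holds by Kleene's basis theorem. So all the axioms together have a model. In it, $\bigcup_jB_j$ satisfies $\ACA+\Gamma\Dets+\forall Y\exists Z\,\neg\theta(X,Y,Z)$, a contradiction.
\end{proof}

\subsection{Witnesses}
From now on $X$ computes $D$. For a class $V$ of pairs $(i,c)$, with $i\in\N$ and $c\subseteq\N$, consider G\"odel's hierarchy $L_\alpha[X,V]$ in the language with predicates for $X$ and $V$. A \emph{level} is a stage $L_\lambda[X,V]$, or its index, where $\lambda>\omega$ is a limit ordinal. We write $\prec_l$ for $\Sigma_l$-elementarity in this language. The following standard facts are provable in $\ATR$.
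\begin{itemize}
\item The earlier stages, their satisfaction relations and the canonical well-ordering are uniformly $\Sigma_1$-definable over each level. For $l\geq1$, $\Sigma_l$-satisfaction for a level is $\Sigma_l$ over it.
\item Each element of a level has a $\Sigma_1$ definition from ordinals of that level, which remains valid in all higher levels.
\item (Condensation.) An elementary substructure of a level collapses to a level of the same hierarchy. The reason is that the collapse fixes all pairs $(i,c)$.
\end{itemize}

We abbreviate $L_\lambda[X,W]$ by $L_\lambda$. Under $(\Gamma\cdot\{\emptyset\})\Det$, it exists for every countable $\lambda$. Indeed, each step of the construction takes $\omega$ Turing jumps and finitely many applications of $J$, so effective transfinite recursion computes it from a sequence given by Lemma~\ref{lem:TR}. Every level $L_\lambda$ is closed under $J$, so its subsets of $\N$ form a $\beta$-model of $\CA1$.

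\begin{definition}
A level $L_\lambda$ is an \emph{$m$-witness} over $X$ if:
\begin{itemize}
\item for $\xi=2$, there are $m$ levels $\alpha<\lambda$ with $L_\alpha\prec_1L_\lambda$;
\item for $\xi\geq3$, it satisfies the first $m$ axioms of $T_\xi$, with the schemes extended to the two predicates.
\end{itemize}
\end{definition}
In both cases, being an $m$-witness is a first-order property of the level.

\begin{lemma}\label{lem:realize}
Assume $\Gamma\Dets$, and let $\Gamma$ have canonical strategies. Suppose $T_\xi+\Gamma\Det$ proves $\forall X\psi(X)$, where $\psi$ is $\Sigma^1_2$. Then there is $m$ such that every $m$-witness over any $X$ satisfies $\psi(X)$.
\end{lemma}
\begin{proof}
Levels are closed under $J$, so they satisfy $\Gamma\Det$. For $\xi\geq3$ the lemma now follows by soundness.

Let $\xi=2$. Consider the theory of a chain $B_0\subseteq B_1\subseteq\cdots$ of models of $\ACA+\Gamma\Det+\neg\psi(X)$ with a common first-order part, such that $B_j$ is $\Sigma^1_2$-elementary in $B_{j+1}$, and every set $\Sigma^1_2$-definable over $B_j$ lies in $B_{j+1}$. The union of such a chain is a $\Sigma^1_2$-elementary extension of each $B_j$. So it satisfies $\CA2$, together with every $\Pi^1_3$-sentence true in all the $B_j$. Hence this theory is inconsistent. Choose $m$ so that a refutation mentions only $B_0,\dots,B_m$.

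Over a level, $\Pi^1_1$ statements are $\Sigma_1$ by means of $W$, and therefore so are $\Sigma^1_2$ statements. An $m$-witness satisfying $\neg\psi(X)$, together with its $m$ smaller levels, would thus give a model of the axioms about $B_0,\dots,B_m$.
\end{proof}

\subsection{Comparing towers}
We obtain witnesses from a game in which both players play models. This method is due to Friedman \cite{HF}, and was refined by Martin and in \cite{Welch,MS1,Hachtman,AK}. We add side games from $\Gamma$, which settle disagreements about $W$.

A \emph{tower} over $X$ consists of a coded $\omega$-model $\mathcal M\ni X$ of $\ATR$ and a structure $M\in\mathcal M$ which $\mathcal M$ believes to be a level $L_\lambda[X,V]$, for some $V$. We write $M_a$ for its levels, including the top level $M$ itself. Every nonempty set of ordinals of $M$ which lies in $\mathcal M$ has a least element. A tower is played by playing the full elementary diagram of $(\mathcal M,M)$. Being such a diagram is a $\Pi^0_2$ condition relative to $X$. The tower is \emph{true} if $M$ is isomorphic to a level of $L[X,W]$. Each such level gives a true tower, by placing it in a coded $\beta$-model.

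Two towers are \emph{coherent} if their predicates agree on all pairs $(i,c)$ belonging to both. They are \emph{opposed} if each satisfies a sentence which holds in no level of the other.

Suppose $M$ is true, and $(\mathcal N,N)$ is coherent with it and opposed to it. Let $\delta$ be the order type of the well-founded, or \emph{standard}, ordinals of $N$. By induction, the two hierarchies agree at every stage which is well-founded in both. Neither tower is a level of the other. Hence $N$ is ill-founded, and $\delta$ is at most the height of $M$. We call $L_\delta$ the \emph{common part}.

There is no least nonstandard ordinal in $N$. So a set of standard ordinals which lies in $\mathcal N$ has a standard supremum. It follows that $\delta$ is a limit of levels. It also follows that a set in $\mathcal N$ which is cofinal in $\delta$ has arbitrarily small nonstandard elements. We refer to these facts as \emph{overspill}.

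\begin{definition}
A \emph{test} consists of a $\Sigma^0_\xi$ predicate $P(t)$ and a $\Sigma^0_{\xi-1}$ predicate ``$b\in F_t$'' of the diagrams of two towers $M$ and $N$. Here $t$ is a number, and $F_t$ is a set of ordinals or levels of $N$. We say that $N$ \emph{fails} the test if some $t$ satisfies $P$, and for every such $t$ the set $F_t$ is nonempty and has no least element.
\end{definition}
Failing a test is the conjunction of a $\Sigma^0_\xi$ condition and a $\Pi^0_\xi$ condition. A well-founded $N$ fails no test. The following converse is our main lemma. It is proved in Section~\ref{sec:two} for $\xi=2$, and in Section~\ref{sec:three} for $\xi\geq3$.

\begin{lemma}\label{lem:detect}
From $m$ one can compute finitely many tests with the following property. Let $M$ be true, and let $N$ be coherent with it and opposed to it. If no level $\lambda\leq\delta$ is an $m$-witness, then $N$ fails one of the tests.
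\end{lemma}

\begin{lemma}\label{lem:game}
Assume $\Gamma\Dets$. From $X$, $m$ and sentences $\varphi_\I,\varphi_\II$ one can compute a game in some class $\Gamma\cdot(\Sigma^0_\xi)_n$ with the following property. Let $\mathsf P$ be either player. Suppose that a level $L_\lambda$ satisfies $\varphi_{\mathsf P}$, and that no level $\leq\lambda$ satisfies the other sentence or is an $m$-witness. Then $\mathsf P$ has a winning strategy.
\end{lemma}
\begin{proof}
Divide the moves among a main board and infinitely many side boards. On the main board, each player plays a set of sentences. A player is \emph{legal} if this set is the diagram of a tower over $X$ which satisfies that player's sentence, and which has no level satisfying the other sentence. Let $B$ say that $\I$ is legal, and that either $\II$ is not legal or $\II$'s tower fails one of the tests of Lemma~\ref{lem:detect} against $\I$'s. This is a Boolean combination of $\Sigma^0_\xi$ sets.

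A \emph{complaint} is a tuple $(i,u,v,\mathsf Q)$, where $u$ and $v$ name elements of $\I$'s and $\II$'s structures, and $\mathsf Q$ is a player. It is \emph{upheld} if the two diagrams say that $u$ and $v$ are subsets of $\N$, give them the same members, and only $\mathsf Q$'s diagram puts the pair consisting of $i$ and this set into its predicate. This is a closed condition. Each complaint has its own side board, on which a play $y$ is produced with $\mathsf Q$ moving first.

If some complaint is upheld, take the least one. Then $\mathsf Q$ wins iff $y\in D_i[c]$, where $c$ is the set of numbers which $\I$'s diagram puts into $u$. If no complaint is upheld, $\I$ wins iff $B$ holds. This game has the required form, by the second description of the product.

Player $\mathsf P$ plays a true tower with top $L_\lambda$, and fixes winning strategies for all games $D_i[c]$ with $c\in L_\lambda$. Whenever a complaint describes $\mathsf P$'s own diagram correctly, it gives $\mathsf P$ the winning role, and $\mathsf P$ follows the corresponding strategy on its board. So $\mathsf P$ wins if some complaint is upheld. Suppose none is. If $\mathsf P=\II$, then $B$ is false, because $\II$ is legal and well-founded. If $\mathsf P=\I$, then either $\II$ is not legal, or the towers are coherent and opposed. In both cases $B$ holds, in the second by Lemma~\ref{lem:detect}.
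\end{proof}

\begin{proposition}\label{prop:lower}
$\forall n.(\Gamma\cdot(\Sigma^0_\xi)_n)\Det$ implies that for all $X$ and $m$ there is an $m$-witness over $X$. If $\Gamma$ has canonical strategies, it also implies $\Rf(T_\xi+\Gamma\Det)$.
\end{proposition}
\begin{proof}
Suppose there is no $m$-witness over $X$. Given an index $e$, let $\varphi_\I$ say that $\II$ has a winning strategy in the game whose Borel code is computed by $e$ from $X$. Let $\varphi_\II$ say the same of $\I$. By the recursion theorem, we can choose $e$ so that this game is the one which Lemma~\ref{lem:game} gives for $X,m,\varphi_\I,\varphi_\II$. It is determined.

Suppose $\II$ wins it. By Shoenfield's theorem and Lemma~\ref{lem:TR}, some level $L_\lambda$ contains a winning strategy for $\II$, and so satisfies $\varphi_\I$. No level satisfies $\varphi_\II$, as levels are $\beta$-models. By Lemma~\ref{lem:game}, $\I$ also has a winning strategy, which is absurd. The case where $\I$ wins is symmetric. The second assertion follows from Lemma~\ref{lem:realize}, because $\Sigma^1_2$ statements true in a level are true.
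\end{proof}

\section{The $\CA2$ Case}\label{sec:two}
In this section $\xi=2$. The implication from reflection to determinacy is an iteration of Wolfe's argument for $\Sigma^0_2$ games.

\begin{proposition}\label{prop:upper2}
$\CA2+\Gamma\Det$ proves $(\Gamma\cdot(\Sigma^0_2)_n)\Det$ uniformly.
\end{proposition}
\begin{proof}
A $\Sigma^0_2$ set consists of the plays which meet some set of positions only finitely often. So for $B\in(\Sigma^0_2)_n$ there is a coloring of positions by numbers $\leq n+1$ such that $x\in B$ iff the largest color occurring infinitely often along $x$ is even. Give each restart the largest color seen since the previous restart. We may then ignore the colors of all other positions.

We argue by external induction on a bound $k$ for the colors. Let $\mathsf P$ be the player favored by $k$, and let $\mathsf Q$ be the other. Call a restart \emph{high} if it has color $k$ or is the empty position. By $\Sigma^1_2$-comprehension, let $Z$ be the set of high restarts from which $\mathsf Q$ has a winning strategy. By $\Sigma^1_2$-choice, fix such strategies. We may assume that the empty position is not in $Z$.

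For a high $p\notin Z$, consider the game from $p$ which is stopped at the next high restart $q$, where $\mathsf Q$ wins iff $q\in Z$. Plays with no further high restart are judged as before. If $k=0$, this is a phase game. If $k>0$, it is a game with colors $<k$, since a stop is a final restart with a trivial payoff set. So it is determined. It is not won by $\mathsf Q$, as otherwise $p\in Z$. Choose winning strategies for $\mathsf P$ in all these games, and concatenate them. A resulting play with a last high restart is won by $\mathsf P$ by the choice of the strategies. Any other resulting play has color $k$ infinitely often, and is also won by $\mathsf P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detect} for $\xi=2$]
We define $\alpha_j<a_j$ in $M$ and $\beta_j<b_j$ in $N$ in rounds. Start with $\alpha_0=\beta_0=\omega$, and let $a_0$ and $b_0$ be the top levels. The \emph{$j$-levels} of $M$ are the levels in $(\alpha_j,a_j]$, and those of $N$ are the levels in $(\beta_j,b_j]$. The language $\mathcal L_j$ has $j$ new constants, which denote $\alpha_1,\dots,\alpha_j$ in $M$ and $\beta_1,\dots,\beta_j$ in $N$. A $j$-level is \emph{first} if it is the least $j$-level of its tower satisfying some $\mathcal L_j$-sentence.

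Let $F^M_j$ be the set of $j$-levels of $M$ which satisfy an $\mathcal L_j$-sentence true in no $j$-level of $N$. Define $F^N_j$ symmetrically. Both sets are $\Sigma^0_1$ in the diagrams. If they have least elements, call these $a_{j+1}$ and $b_{j+1}$. Then let $\alpha_{j+1}$ and $\beta_{j+1}$ be the suprema of the first $j$-levels below $a_{j+1}$ and below $b_{j+1}$, respectively.

For $j<m$, the $j$th test has $P(t)$ say that $t$ lists $(\alpha_l,a_l,\beta_l,b_l)_{l\leq j}$, and has $F_t=F^N_j$. The predicate $P$ is $\Sigma^0_2$. Suppose that $N$ fails none of these tests. We show by induction on $j\leq m$ that round $j$ is reached, and that:
\begin{enumerate}
\item[(i)] $\alpha_l=\beta_l<\delta$ for $l\leq j$;
\item[(ii)] $a_j\geq\delta$, $b_j$ is nonstandard, $a_j\in F^M_j$, and $b_j\in F^N_j$;
\item[(iii)] each ordinal $\leq\alpha_j$ is $\mathcal L_j$-definable in every $j$-level.
\end{enumerate}
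For $j=0$, this holds because the towers are opposed. Assume it for some $j<m$. The sets $F_j^M$ and $F^N_j$ are nonempty. They contain no level below $\delta$, since the $j$-levels below $\delta$ are shared. They have least elements, because $M$ is well-founded and $N$ does not fail the $j$th test. So $a_{j+1}\geq\delta$ and $b_{j+1}$ is nonstandard.

Every first $j$-level is pointwise $\mathcal L_j$-definable. Indeed, by (iii) and condensation, applied in $\mathcal M$ or $\mathcal N$, its definable hull collapses to a $j$-level with the same theory. By minimality this is the level itself.

Let $a<a_{j+1}$ be first for $\varphi$. Since $a\notin F^M_j$, some $j$-level $b$ of $N$ is first for $\varphi$. If $M_a\models\psi$, then $M_a$ satisfies ``$\varphi\wedge\psi$, and no smaller $j$-level satisfies $\varphi$''. This sentence must hold in a $j$-level of $N$, which can only be $b$. So $M_a$ and $N_b$ have the same theory. Being pointwise definable, they are isomorphic, and thus $a=b<\delta$. By the symmetric argument, every first $j$-level below $b_{j+1}$ is standard.

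Thus $\alpha_{j+1}$ and $\beta_{j+1}$ are both the supremum of the first $j$-levels below $\delta$. By overspill, this supremum is below $\delta$. It is not attained: $\alpha_j+\omega$ is first, and if $a$ is first for $\varphi$, then $a+\omega$ is first for ``some smaller $j$-level satisfies $\varphi$''. So each $x\in L_{\alpha_{j+1}}$ has an $\mathcal L_j$-definition of the form ``the element defined by $\psi$ in the least $j$-level satisfying $\varphi$''. This definition denotes $x$ in every $j$-level in which it denotes anything. This gives (i) and (iii) for $j+1$. Condition (ii) persists because $(j+1)$-levels are $j$-levels.

Finally, suppose that a $\Sigma_1$ statement about $x\in L_{\alpha_{j+1}}$ holds in $L_\delta$. Using the definition of $x$, express it by an $\mathcal L_j$-sentence. This sentence holds in some $j$-level below $\delta$, and the least such level is below $\alpha_{j+1}$. Hence $L_{\alpha_{j+1}}\prec_1L_\delta$. So $\alpha_1<\dots<\alpha_m$ show that $L_\delta$ is an $m$-witness, contrary to the hypothesis.
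\end{proof}

Theorem~\ref{thm:main}(2) now follows from Propositions~\ref{prop:lower} and~\ref{prop:upper2}.

\section{Reflection for $\mathsf Z_2$ and higher-order arithmetic}\label{sec:three}
In this section $\xi=1+\gamma+2$.

\subsection{From reflection to determinacy}
We use the following theorem. It is due to Montalb\'an and Shore \cite[Theorem 1.1]{MS1} for $\gamma=0$, and to Aguilera and Kouptchinsky \cite{AK} for $\gamma\geq1$. Its uniformity in $n$ is also what \cite[Section 4]{PY} and \cite[Section 5]{AK} rely on.

\begin{theorem}\label{thm:MS}
$T_\xi$ proves $(\Sigma^0_\xi)_n\Det$ uniformly.
\end{theorem}

We reduce games with restarts to this theorem by forcing. The forcing, a variant of Solovay's almost disjoint coding, replaces each phase game by a game of three moves. For $\gamma=0$ it may be a proper class. Recall that a class forcing is pretame if, for every set-indexed definable family of dense classes, there is a family of predense subsets of them. For pretame forcing, the forcing relation is definable and $\ZFCm$ is preserved \cite{SF,HKS}.

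\begin{lemma}\label{lem:forcing}
Extend the schemes of $T_\xi$ to a new predicate, and add the axiom that the universe is constructible from a real and this predicate. For any fixed formula defining the classes $Q_p$ below, this theory proves the following uniformly in $n$.

Let $R$ be a set of restarts, and let $B\in(\Sigma^0_\xi)_n$. For $p\in R$, let $Q_p$ be an upward closed class of subsets of $E_p$. Then there is $U\subseteq R$, containing the empty position, such that one of the following holds:
\begin{enumerate}
\item[(a)] $E_p\cap U\in Q_p$ for all $p\in U$, and every play with infinitely many restarts, all of them in $U$, lies in $B$;
\item[(b)] $E_p\setminus U\notin Q_p$ for all $p\in U$, and no such play lies in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
A condition is a pair $(f,z)$. Here $f$ is a finite set of triples $(p,k,Y)$ with $k\in\N$ and $Y\in Q_p$, and $z$ is a finite set of triples $(p,k,e)$ with $e\subseteq E_p$ finite. We require $e\cap Y\neq\emptyset$ whenever $(p,k,Y)\in f$ and $(p,k,e)\in z$. Conditions are ordered by reverse inclusion.

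Conditions with the same $z$ are compatible, so definable antichains are countable sets. Using the definable global well-ordering, we can choose a maximal antichain inside each dense class. So the forcing is pretame. If $\gamma\geq1$, it is a ccc set forcing of size at most $2^{\aleph_0}$. By induction on $j\leq\gamma$, the extension's $V_{\omega+j}$ is then covered by a set of $\beth_j$ nice names. So in all cases $T_\xi$ is forced.

Let $Z$ be the union of the second coordinates of the generic filter. For each $Y\subseteq E_p$ in the ground model, it is forced that
\begin{equation}\label{eq:Q}
Y\in Q_p\iff\exists k\,\forall e\,\bigl((p,k,e)\in Z\to e\cap Y\neq\emptyset\bigr).
\end{equation}
Indeed, if $Y\in Q_p$, any condition can be extended by $(p,k,Y)$ with an unused $k$. Suppose $Y\notin Q_p$, and let a condition $(f,z)$ and $k$ be given. By upward closure, each $Y'$ with $(p,k,Y')\in f$ has an element outside $Y$. Collect these elements into $e$, and add $(p,k,e)$ to $z$.

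In the extension, consider the following game, which starts at the empty restart. At a restart $p$, player $\I$ chooses $k$, then $\II$ chooses $e$ with $(p,k,e)\in Z$, and then $\I$ chooses the next restart $q\in e$. The first player who does not make a legal move loses. If the game lasts forever, $\I$ wins iff the union of the restarts lies in $B$. The payoff is a Boolean combination of open sets and a continuous preimage of $B$. So the game is determined by Theorem~\ref{thm:MS}. Let a condition $r$ force that $\dot\sigma$ is winning for a specified player.

From the Borel code of $B$, form the usual tree $S$ which projects onto the set of outcomes losing for that player, in the ground model and in the extension. Consider the pairs $(h,w)$ where $h$ is a legal position after $l$ rounds which follows $\dot\sigma$, its last restart is $q$, and $(q{\restriction}l,w)\in S$. These pairs are forced to form a well-founded tree. Let $\dot\rho$ name its rank function, extended by $0$ to all other pairs. Fix an enumeration of all pairs.

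We define $U$ in the ground model by recursion. To each $p\in U$ we assign a condition $r_p\leq r$ and a position $h_p$ ending at $p$, such that $r_p$ forces that $h_p$ is legal and follows $\dot\sigma$. We start with $r$ and the empty position. Put $q\in E_p$ into $U$ if some $r'\leq r_p$ forces that some one-round extension $h'$ of $h_p$, ending at $q$, is legal and follows $\dot\sigma$. Let $(r_q,h_q)$ be the least such pair $(r',h')$ in which $r'$ also decides the first $l$ values of $\dot\rho$, where $l$ is the number of rounds in $h'$.

Suppose $\dot\sigma$ is a strategy for $\I$. Then $r_p$ forces that the number $k$ it chooses at $h_p$ witnesses the right side of \eqref{eq:Q} for $Y=E_p\cap U$. So $E_p\cap U\in Q_p$. Suppose $\dot\sigma$ is a strategy for $\II$. Then $r_p$ forces that it answers every $k$ with a legal $e\subseteq U$. So $E_p\setminus U\notin Q_p$, by \eqref{eq:Q}.

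Finally, let $x$ have restarts $p_0,p_1,\dots$, all in $U$. Suppose $x$ is losing for the owner of $\dot\sigma$, and let $(x,w)$ be a branch of $S$. The decreasing conditions $r_{p_l}$ eventually decide each value $\dot\rho(h_{p_j},w{\restriction}j)$. These values form an infinite descending sequence of ordinals, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper3}
$T_\xi+\Gamma\Det$ proves $(\Gamma\cdot(\Sigma^0_\xi)_n)\Det$ uniformly.
\end{proposition}
\begin{proof}
Let $X$ code the game. By Shoenfield's theorem, we may work in $L[X]$, which satisfies $T_\xi+\Gamma\Det$. Apply Lemma~\ref{lem:forcing} with
\[
Q_p=\{Y\subseteq E_p\mid\I\text{ wins }G(p,Y)\}.
\]
Phase games are determined by Lemma~\ref{lem:phase}. In case (a), $\I$ wins by following a winning strategy for $G(p,E_p\cap U)$ after each restart $p$. In case (b), $\II$ wins by following one for $G(p,E_p\setminus U)$.
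\end{proof}

\subsection{From determinacy to reflection}
It remains to prove Lemma~\ref{lem:detect}. We identify the common part one cardinal at a time, as in the games of Friedman and Martin (see \cite{Hachtman,AK}). The tests in Case 3 below simplify those of Montalb\'an and Shore \cite{MS1}. We can afford this because the number of differences does not matter to us.

Fix $M$, $N$ and $m$ as in the lemma, and put $A=L_\delta$. By condensation, for each cardinal $\kappa$ of $A$, the subsets of $L_\kappa$ in $A$ appear before the next cardinal of $A$, if there is one. In particular, $A$ and its levels above $\kappa$ have the same cardinals up to $\kappa$. If $\omega^A_{\gamma+1}$ existed, that level would satisfy $T_\xi$. So it does not exist.

Call a level \emph{$i$-closed} if it is the union of smaller levels which are $\Sigma_i$-elementary in it.

\begin{lemma}\label{lem:overspill}
Suppose $A$ has a largest cardinal $\kappa$, and $A\prec_iN_b$ for a nonstandard level $b$. Then $A$ is $i$-closed. Moreover, there are arbitrarily small nonstandard levels $c$ such that $A\prec_iN_c\prec_iN_b$, $N_c$ is $i$-closed, and $N_c$ has the same cardinals as $A$.
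\end{lemma}
\begin{proof}
In $\mathcal N$, let $h(c)$ be the least level above $c$ which contains a surjection from $\kappa$ onto $c$, and a witness, in the sense of $N_b$, to each $\Sigma_i$ statement about elements of $N_c$ which is true in $N_b$. If $c$ is standard, all these objects can be found in $A$. Then every nonstandard level qualifies, so $h(c)$ is standard.

For standard $c>\kappa$, the supremum $c^*$ of the iterates $h^k(c)$ is standard by overspill. It satisfies $N_{c^*}\prec_iN_b$ and has the same cardinals as $A$. Iterating $c\mapsto c^*$ infinitely often gives a standard level which has these two properties and is also $i$-closed. So the levels with all three properties are cofinal in $\delta$, and in particular $A$ is $i$-closed. These levels form a set in $\mathcal N$, since the cardinals of $A$ are those of $L_{\kappa+\omega}$. Now apply overspill.
\end{proof}

Let $g\leq\gamma$, and let $M_a$ and $N_b$ be levels which both have their own $\omega_g$ as largest cardinal. For $j\leq g$, write $\kappa_j=\omega_j^{M_a}$ and $\kappa_j'=\omega_j^{N_b}$. We define relations $\approx_j$ between the ordinals of $M$ and of $N$, for $j\leq g+1$. The relation $\approx_0$ is the identity on $\omega$, and at limits we take unions. Put $\alpha\approx_{j+1}\alpha'$ if there are surjections $f\colon\kappa_j\to\alpha+1$ in $M$ and $f'\colon\kappa'_j\to\alpha'+1$ in $N$ such that
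\[
f(\mu)\leq f(\nu)\iff f'(\mu')\leq f'(\nu')\qquad\text{whenever }\mu\approx_j\mu'\text{ and }\nu\approx_j\nu'.
\]
If $j<g$, we also require $\alpha<\kappa_{j+1}$ and $\alpha'<\kappa'_{j+1}$. By induction, $\approx_j$ is uniformly $\Sigma^0_{1+j}$ in the diagrams.

Call $(a,b)$ a \emph{$g$-frame} if $\approx_j$ is an order isomorphism from $\kappa_j$ onto $\kappa'_j$ for every $j\leq g$. This condition is $\Pi^0_{1+g+1}$. The ordinals related by $\approx_{g+1}$ are \emph{matched} by the frame. We need three observations.
\begin{enumerate}
\item[(F1)] In a $g$-frame, $\kappa'_g$ is standard and equal to $\kappa_g$. Matched ordinals are isomorphic, so they are standard and equal. Every ordinal which has size at most $\kappa_g$ in $A$ is matched.
\item[(F2)] If the infinite cardinals of both $M_a$ and $N_b$ are exactly the $\omega_j^A$ for $j\leq g$, then $(a,b)$ is a $g$-frame. This follows by induction on $j$. For example, we may take $a=b=\omega_g^A+\omega$.
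\item[(F3)] Suppose $\omega_g^A$ is the largest cardinal of $A$, and a $g$-frame $(a,b)$ leaves some ordinal below $b$ unmatched. Then $b$ is nonstandard, by (F1). So the $\kappa_j$ are cardinals of $A$, whence $\kappa_g=\omega_g^A$. The matching is therefore the identity on $\delta$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:detect} for $\xi\geq3$]
Since $\omega^A_{\gamma+1}$ does not exist, one of the following three cases holds. We include the tests for all of them in our list.

\medskip\noindent\emph{Case 1: every infinite cardinal of $A$ is $\omega^A_g$ for some $g$ with $g+1<\gamma$.}
Let $P$ be trivially true. Let $F$ be the set of ordinals of $N$ which are not matched by any $g$-frame with $g+1<\gamma$. Being matched by some $g$-frame is $\Sigma^0_{1+g+2}$. So $F$ is $\Pi^0_{1+\gamma}$, and hence $\Sigma^0_{\xi-1}$. By (F1) and (F2), $F$ is the set of nonstandard ordinals. So $N$ fails this test.

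\medskip\noindent\emph{Case 2: the largest cardinal of $A$ is $\omega^A_g$, where $g+1=\gamma$.}
Let $P(a,b)$ say that $(a,b)$ is a $g$-frame leaving some ordinal below $b$ unmatched. Let $F_{a,b}$ be the set of unmatched ordinals of $N$. Both predicates are $\Sigma^0_{\xi-1}$. By (F2) and Lemma~\ref{lem:overspill} with $i=0$, some pair $(\delta,c)$ satisfies $P$. By (F3), $F_{a,b}$ is the set of nonstandard ordinals whenever $P(a,b)$ holds. So $N$ fails this test.

\medskip\noindent\emph{Case 3: the largest cardinal of $A$ is $\kappa=\omega^A_\gamma$.}
There is a number $i_m$, computable from $m$, such that $A$ is an $m$-witness if it is $i_m$-closed. Indeed, any given instances of separation and collection follow by reflecting to smaller levels. By condensation, the sets of rank below $\omega+\gamma$ in $A$ lie in $L_\kappa$, so they form a set by separation. By Lemma~\ref{lem:overspill}, there is thus a largest $i$ such that $A\prec_iN_b$ for some nonstandard $b$, and $i<i_m$. We use one test for each possible value of $i$, and show that $N$ fails the test for the actual value.

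Let $P(a,b)$ be the conjunction of the following conditions:
\begin{enumerate}
\item $(a,b)$ is a $\gamma$-frame leaving some ordinal below $b$ unmatched;
\item every matched ordinal of $M$ is below $a$;
\item $N_b$ is $i$-closed;
\item $M_a$ and $N_b$ agree on all $\Sigma_i$ formulas with matched parameters.
\end{enumerate}
This is $\Sigma^0_\xi$, because matching is $\Sigma^0_{\xi-1}$. By (F2) and Lemma~\ref{lem:overspill}, some pair $(\delta,c)$ satisfies $P$. Now let $(a,b)$ be any pair satisfying $P$. By (F3), $b$ is nonstandard, the largest cardinal of both levels is $\kappa$, and the matching is the identity on $\delta$. By condition 2, $a\geq\delta$. Condition 4 extends to all parameters in $A$, since these are $\Sigma_1$-definable from ordinals.

Let $\varphi(\bar p)$ be a formula with ordinal parameters. Say that it \emph{$l$-marks} $c$ in $N_b$ if $c$ is the least level below $b$ which contains $\bar p$, satisfies $\varphi(\bar p)$, and is $\Sigma_l$-elementary in $N_b$. We use the same terminology for $M_a$. For $\mu,\nu<\kappa$ and a truth value $\epsilon$, consider the following statement $\Theta(c)$:
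\begin{quote}
$\varphi(\bar p)$ $l$-marks $c$, and the least surjection $f\colon\kappa\to c+1$ gives ``$f(\mu)\leq f(\nu)$'' the truth value $\epsilon$.
\end{quote}
We call these the \emph{$l$-statements}. They are $\Sigma_{l+1}$. Indeed, being $\Sigma_l$-elementary in the universe is a $\Pi_l$ property of a level, and once it holds, minimality can be checked inside that level. We have:
\begin{enumerate}
\item[$(*)$] If a formula with parameters below $\delta$ $l$-marks a nonstandard $c$ in $N_b$, then some $l$-statement $\Theta$ with parameters below $\delta$ satisfies $N_b\models\Theta(c)$ and $M_a\models\neg\exists x\,\Theta(x)$.
\end{enumerate}
For otherwise the same formula $l$-marks a unique level $d$ in $M_a$, and the least surjections onto $c+1$ and $d+1$ induce the same relation on $\kappa$. Then $c$ is well-founded.

Let $F_{a,b}$ be the set of all $c$ such that some $i$-statement $\Theta$ with matched parameters satisfies $N_b\models\Theta(c)$ and $M_a\models\neg\exists x\,\Theta(x)$. This set is $\Sigma^0_{\xi-1}$. We show in three steps that it is a coinitial set of nonstandard levels.

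First, $A\prec_iN_b$. Suppose inductively that $A\prec_lN_b$ with $l<i$. Let $\varphi(\bar p)$ be $\Sigma_{l+1}$ and true in $N_b$, with $\bar p$ below $\delta$. By condition 3, it $l$-marks some $c$. By $(*)$ and condition 4, $c$ is standard. Then $L_c\prec_lA$, so $\varphi(\bar p)$ holds in $A$. Hence $A\prec_{l+1}N_b$.

Second, $F_{a,b}$ has no standard element. Suppose $c<\delta$ satisfies an $i$-statement in $N_b$. By condition 4, $L_c\prec_iM_a$. Minimality is checked inside $L_c$, and the least surjection from $\kappa$ onto $c+1$ lies in $A$. So $c$ satisfies the same statement in $M_a$.

Third, $F_{a,b}$ has elements below any nonstandard ordinal. By the first step and Lemma~\ref{lem:overspill}, there are arbitrarily small nonstandard $c'$ with $A\prec_iN_{c'}\prec_iN_b$. By the maximality of $i$, some $\Sigma_{i+1}$ formula with ordinal parameters below $\delta$ is true in $N_{c'}$ and false in $A$. It $i$-marks some $c\leq c'$ in $N_b$. If $c$ were standard, then $L_c\prec_iA$, and the formula would hold in $A$. So $c$ is nonstandard, and $c\in F_{a,b}$ by $(*)$.

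Thus $N$ fails the test.
\end{proof}

Items (3) and (4) of Theorem~\ref{thm:main} now follow from Propositions~\ref{prop:lower} and~\ref{prop:upper3}.

\section{Iteration and the closure hypothesis}\label{sec:closure}
We have proved (1)--(4) for all classes with canonical strategies. The last sentence of Theorem~\ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:product}
Over $\ATR$, if $\Gamma$ has canonical strategies, then so does $\Gamma'=\bigcup_n\Gamma\cdot(\Sigma^0_\xi)_n$.
\end{proposition}
\begin{proof}
Assume $\Gamma'\Dets$, and let $X$ code a $\Gamma'$ game. By Proposition~\ref{prop:upper2} or~\ref{prop:upper3}, together with Lemma~\ref{lem:realize}, there is $m$ such that every $m$-witness over $X$ contains a winning strategy for this game. By Proposition~\ref{prop:lower}, there is a least $m$-witness $L_\lambda$. By condensation it is pointwise definable, so its theory computes the strategy.

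Choose $m'$ so that every $m'$-witness has a smaller level which is an $m$-witness. For $\xi=2$, take $m'=m+1$. For $\xi\geq3$, use the reflection theorem for the constructible hierarchy. Then no level $\leq\lambda$ is an $m'$-witness. Let $\chi$ say of a level that it is the least $m$-witness. For a sentence $\psi$, apply Lemma~\ref{lem:game} to $X$, $m'$, $\chi\wedge\psi$ and $\chi\wedge\neg\psi$. The resulting $\Gamma'$ game is won by $\I$ iff $L_\lambda\models\psi$. So the theory of $L_\lambda$ is recursive in the set $J(X)$ formed for $\Gamma'$.
\end{proof}

\begin{corollary}\label{cor:iterate}
Let $\mathsf R_1=\Rf(T_\xi)$ and $\mathsf R_{k+1}=\Rf(T_\xi+\mathsf R_k)$. Let $\Gamma_1=\bigcup_n(\Sigma^0_\xi)_n$ and $\Gamma_{k+1}=\bigcup_n\Gamma_k\cdot(\Sigma^0_\xi)_n$. For each $k\geq1$, $\mathsf R_k$ is equivalent to $\Gamma_k\Det$ over $\ATR$.
\end{corollary}
\begin{proof}
The case $k=1$ is Theorem~\ref{thm:main} for $\Sigma^0_1\cup\Pi^0_1$. If the claim holds for $k$, then $T_\xi+\mathsf R_k$ and $T_\xi+\Gamma_k\Det$ provably have the same theorems. Apply Theorem~\ref{thm:main} to $\Gamma_k$.
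\end{proof}

For $\xi\geq3$, canonical strategies were needed only to see that witnesses satisfy $\Gamma\Det$. Without them we still have an exact characterization.

\begin{theorem}\label{thm:general}
Let $\xi\geq3$. Over $\ATR$, for every description, $\forall n.(\Gamma\cdot(\Sigma^0_\xi)_n)\Det$ is equivalent to the conjunction of $\Gamma\Dets$ and ``for all $X$ and $m$ there is an $m$-witness over $X$''.
\end{theorem}
\begin{proof}
One direction is given by Lemma~\ref{lem:TR} and Proposition~\ref{prop:lower}. For the other, let $X$ code a game in $\Gamma\cdot(\Sigma^0_\xi)_n$. By Lemma~\ref{lem:phase}, the true relation ``$\I$ wins $G(p,Y)$'' is defined over every level by a fixed formula. Apply Lemma~\ref{lem:forcing} to this relation inside an $m$-witness over $X$, for large enough $m$. The witness is a $\beta$-model, so the resulting set $U$ really satisfies (a) or (b). Lemma~\ref{lem:phase} supplies the strategies for the phase games, and we conclude as in Proposition~\ref{prop:upper3}.
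\end{proof}

To see that this can be weaker than reflection, we use Hachtman's analysis of $\Sigma^0_4$ games.

\begin{theorem}[Hachtman \cite{Hachtman}, relativized]\label{thm:H}
Let $\theta(X)$ be the least $\theta$ such that $L_\theta[X]$ satisfies ``$\mathcal P(\omega)$ exists and all well-founded trees are ranked''. If the player with a $\Sigma^0_4(X)$ payoff set wins the game, then that player has a winning strategy in $L_{\theta(X)}[X]$. Some $\Sigma^0_4(X)$ game has no winning strategy in $L_{\theta(X)}[X]$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $\Gamma=\Sigma^0_4\cup\Pi^0_4$. There is a $\beta$-model of $\CA1$ in which $\forall n.(\Gamma\cdot(\Sigma^0_3)_n)\Det$ holds and $\Rf(\CA2+\Gamma\Det)$ fails. So items (2) and (3) of Theorem~\ref{thm:main} are false for this class.
\end{theorem}
\begin{proof}
We argue in $\mathsf{ZFC}$. Given $X$, let $\theta=\theta(X)$, and let $\kappa$ be the $\omega_1$ of $L_\theta[X]$. Then $L_\kappa[X]$ satisfies $\ZFCm$ and contains all reals of $L_\theta[X]$. For each such real $c$ we have $L_\theta[X\oplus c]=L_\theta[X]$, and so $\theta(X\oplus c)\leq\theta$. By Theorem~\ref{thm:H}, the $\Sigma^0_4$ player wins a game coded by $c$ iff that player has a winning strategy in $L_\kappa[X]$. Hence $W\cap L_\kappa[X]$ is definable over $L_\kappa[X]$. The inner model $L_\kappa[X,W]$ is therefore an $m$-witness over $X$, for $\xi=3$ and all $m$.

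Membership among coded $\beta$-models is well-founded. So there is a $\beta$-model $\mathcal B$ of $\CA1+\Gamma\Dets$ which contains no coded $\beta$-model of this theory. It is correct about $W$. For $X\in\mathcal B$, the last assertion of Theorem~\ref{thm:H}, together with Shoenfield's theorem in $\mathcal B$, shows that $\theta(X)$ is coded in $\mathcal B$. So $\mathcal B$ contains the witness found above. By Theorem~\ref{thm:general}, it satisfies $\forall n.(\Gamma\cdot(\Sigma^0_3)_n)\Det$.

On the other hand, $\CA2+\Gamma\Det$ proves that there is a coded $\beta$-model of $\CA1+\Gamma\Dets$, since any $\beta_2$-model is one. This $\Sigma^1_2$-sentence is false in $\mathcal B$.
\end{proof}

We have not found a description, in terms of the Wadge hierarchy, of all the classes for which the equivalences hold.

\begin{question}
Which countable unions of non-self-dual Borel Wadge classes have canonical strategies? Does Theorem~\ref{thm:main}(1) hold for any class without them?
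\end{question}

\end{document}
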